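\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand\SL{\operatorname{SL}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Prof{\operatorname{Prof}}
\newcommand\KL{\operatorname{KL}}

\begin{document}

\title[Polynomial Bogolyubov for products of simple groups]{A polynomial Bogolyubov theorem for products of simple groups}
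\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial Bogolyubov conjecture predicts that a bounded sumset of a set of density $\alpha$ in $\F_2^n$ contains a subspace of codimension $O(\log(1/\alpha))$. We prove the corresponding statement when $\F_2$ is replaced by any nonabelian finite simple group. Indeed, if $A$ has density $\alpha$ in a direct product of such groups, then $(AA^{-1})^8$ contains the product of all but $O(\log(1/\alpha))$ of the factors, with an absolute implied constant. It follows that the conjecture holds for the powers of a finite group if and only if it holds for the powers of its abelianisation. We do not settle the case of $\F_2^n$. There we prove a version in which one coordinatewise multiplication is allowed, and we show that a natural density increment strategy fails for every fixed number of summands.
\end{abstract}

\maketitle

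\section{Introduction}

The group $\F_2^n$ is a power of the smallest finite simple group. This paper concerns the subgroups that can be found in products of dense subsets of $\F_2^n$, and of powers of other finite groups.

For subsets $A,B$ of a group we put $AB := \{ab : a \in A, b \in B\}$ and $A^{-1} := \{a^{-1} : a \in A\}$. In $\F_2^n$ we write $A+B$ instead, and $kA$ for the sum of $k$ copies of $A$. The \emph{density} of a subset $A$ of a finite group $G$ is $|A|/|G|$.

Green and Tao \cite{green-tao} showed that a set $A \subseteq \F_2^n$ with $|A+A| \leq K|A|$ has density at least $1/2K$ on an affine subspace of size\footnote{The notations $X = O(Y)$ and $X \ll Y$ mean $X \leq CY$ with $C$ absolute, unless a subscript indicates otherwise. Logarithms are natural, and $[q] := \{1,\dots,q\}$.} $\gg K^{-O(\sqrt K)}|A|$. Their result was a step towards a conjecture of Marton, since proved by Gowers, Green, Manners and Tao \cite{ggmt}.

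\begin{theorem}[Polynomial Freiman--Ruzsa theorem]\label{pfr}
If $A \subseteq \F_2^n$ is non-empty and $|A+A| \leq K|A|$, then $A$ can be covered by $2K^{12}$ cosets of a subspace of size at most $|A|$.
\end{theorem}

This theorem does not place the subspace inside a bounded sumset of $A$, and it has no content when $A$ has density at least $1/K$ in the whole space. What remains is the following well-known problem.

\begin{conjecture}[Polynomial Bogolyubov conjecture]\label{pb}
There is an integer $k$ such that, whenever $A \subseteq \F_2^n$ has density $\alpha > 0$, the set $kA$ contains a subspace of codimension $O(\log(1/\alpha))$.
\end{conjecture}

Sanders \cite{sanders} obtained codimension $O(\log^4(2/\alpha))$ in $4A$. The exponent has recently been lowered to $3$ for $4A$ by Fei \cite{fei} and by Hosseini, Kelley and Lovett \cite{hkl}, and to $2$ for $8A$ in \cite{hkl}; see also \cite{prs}. It is shown in \cite{hkl} that almost periodicity in total variation, the method used there, cannot reach the exponent $1$ with any fixed number of summands.

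The question makes sense in any family of finite groups: does a bounded power of $AA^{-1}$ contain a subgroup of index $\alpha^{-O(1)}$? For a single simple group of bounded Lie rank the answer is yes, by Gowers's work on quasirandom groups \cite{gowers,nikolov-pyber}. Using hypercontractivity for global functions, Keevash and Lifshitz \cite{keevash-lifshitz} proved such a theorem for the alternating groups, and Evra, Kindler and Lifshitz \cite{ekl} for the special linear groups. Large subsets of direct products of simple groups occur in the work of Bourgain, Gamburd and Sarnak \cite{bgs} and of Varj\'u \cite{varju}, where losses that grow with the order of the group are acceptable.

The closest nonabelian relatives of $\F_2^n$ are groups such as $A_5^n$. These are not quasirandom as $n \to \infty$, and as far as we know no polynomial bound with a bounded number of factors was available for them. Our first aim is to supply one.

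\begin{theorem}[First Main Theorem]\label{main1}
Let $\Gamma_1,\dots,\Gamma_n$ be nonabelian finite simple groups, and let $A \subseteq \Gamma_1 \times \dots \times \Gamma_n$ have density $\alpha>0$. Then there is a set $J \subseteq [n]$ with $|J| \ll \log(1/\alpha)$ such that $(AA^{-1})^8$ contains the normal subgroup
\[ N_J := \{x : x_i = 1 \text{ for all } i \in J\}. \]
If every $\Gamma_i$ either has order at most $R$ or is of Lie type and rank at most $R$, then $N_J$ has index at most $\alpha^{-O_R(1)}$.
\end{theorem}

\begin{remark}
Taking $A$ to be one of the subgroups $N_J$ in $A_5^n$ shows that both bounds are optimal up to the implied constants.
\end{remark}

The argument applies to arbitrary finite groups, where it produces the commutator subgroups of the factors. Let us say that a finite group $\Gamma$ has the \emph{polynomial Bogolyubov property} if there are $k$ and $C$ such that, for all $n$ and all $A \subseteq \Gamma^n$ of density $\alpha>0$, the set $(AA^{-1})^k$ contains a subgroup of index at most $\alpha^{-C}$. Conjecture \ref{pb} says that $\Z/2\Z$ has this property.

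\begin{corollary}\label{abelianisation}
A finite group $\Gamma$ has the polynomial Bogolyubov property if and only if $\Gamma/[\Gamma,\Gamma]$ does. In particular every finite perfect group has it.
\end{corollary}

Here is an arithmetic instance, in which the bound depends on neither $m$ nor $q$.

\begin{corollary}\label{congruence}
Let $m \geq 2$, let $q$ be squarefree, and let $A \subseteq \SL_m(\Z/q\Z)$ have density $\alpha>0$. Then $(AA^{-1})^{16}$ contains the kernel of reduction modulo $q'$ for some divisor $q'$ of $q$ with $q' \ll \alpha^{-O(1)}$.
\end{corollary}

In $\F_2^n$ commutators are trivial, but the coordinatewise product $u \cdot v$ can play their part.

\begin{corollary}\label{ring}
If $A \subseteq \F_2^n$ has density $\alpha>0$, then $\{u \cdot v : u,v \in 4A\}$ contains a coordinate subspace of codimension $O(\log(1/\alpha))$.
\end{corollary}

We have not been able to remove this multiplication, and Conjecture \ref{pb} itself remains open. Our second aim is to rule out an obvious line of attack on it. This requires a definition.

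\begin{definition}[Spread sets]
Let $\delta \geq 0$. A non-empty set $A \subseteq \F_2^n$ is \emph{$\delta$-spread} if
\[ |A \cap U| \leq \Big(\frac{1+\delta}{2}\Big)^{\codim U} |A| \]
for every affine subspace $U$.
\end{definition}

All non-trivial normalised Fourier coefficients of such a set are at most $\delta$ in absolute value, so this is a strong form of the flatness used in \cite{green-tao}. It is also cheap to arrange. Given $A$ of density $\alpha$ and $\delta > 0$, choose $U$ to maximise $(1+\delta)^{-\codim U}|A \cap U|/|U|$. Then $A \cap U$ is $\delta$-spread in $U$, and $\codim U \leq \log(1/\alpha)/\log(1+\delta)$. Conjecture \ref{pb} would therefore follow if, for some fixed $k$ and $\delta$, the $k$-fold sumset of every $\delta$-spread set had density greater than $1/2$. The barrier examples of \cite{hkl} are products of half-cubes. They are obstructions to the flatness of convolutions, but their fourfold sumsets are the whole space. We show that the sumsets themselves can be small.

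\begin{theorem}[Second Main Theorem]\label{main2}
For every $k \geq 1$ and $\delta > 0$ there are $n$ and a $\delta$-spread set $A \subseteq \F_2^n$ with $|kA| \leq \delta 2^n$.
\end{theorem}

The proof of Theorem \ref{main1} uses neither almost periodicity nor an iteration, and runs as follows. In \S\ref{coords-sec} we show that a product of four dense sets takes every prescribed value outside one fixed small set of coordinates; see Proposition \ref{prescribe}. On that set we have no control at all. In \S\ref{first-sec} we apply this twice, so that the two uncontrolled sets are disjoint, and remove both with a single commutator. Theorem \ref{main2} is proved in \S\ref{second-sec}, which is independent of the rest.

Several of the ingredients are old. The profiles in \S\ref{coords-sec} are the order-shattered sets of Anstee, R\'onyai and Sali \cite{ars}, in the form used for larger alphabets in \cite{frr}. Regular subtrees of subsets of product groups appear in \cite{bgs,varju}. Coupling one coordinate at a time and bounding the cost by relative entropy is Marton's method \cite{marton}. The fact that a commutator is supported on the intersection of two supports is classical. The construction in \S\ref{second-sec} is akin to the intersecting spread families that arise in connection with the sunflower lemma \cite{alwz}.

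\section{Prescribing most of the coordinates}\label{coords-sec}

Throughout this section and the next, $\Gamma_1,\dots,\Gamma_n$ are arbitrary non-trivial finite groups, $q_i := |\Gamma_i|$, and $G := \Gamma_1 \times \dots \times \Gamma_n$. We allow $n=0$, in which case $G$ is trivial.

For a non-trivial finite group $\Gamma$, let $D(\Gamma) \geq 1$ be the least dimension of a non-trivial irreducible complex representation. We measure a set of coordinates $E \subseteq [n]$ by its \emph{weight}
\[ w(E) := \sum_{i \in E} \log(2D(\Gamma_i)). \]
Note that $w(E) \geq |E| \log 2$. The goal of this section is the following statement.

\begin{proposition}[Prescribing coordinates]\label{prescribe}
Let $A_1,A_2,A_3,A_4 \subseteq G$ have densities $\alpha_1,\dots,\alpha_4 > 0$. Then there is a set $E \subseteq [n]$ with
\[ w(E) \leq 1000 \sum_{j=1}^4 \log(1/\alpha_j) \]
such that for every $y \in G$ some $x \in A_1A_2A_3A_4$ satisfies $x_i = y_i$ for all $i \notin E$.
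\end{proposition}

It will be essential that $E$ does not depend on $y$. To achieve this, we first replace each $A_j$ by a set of integer vectors that records how it branches.

\begin{definition}[Profiles]
For $A \subseteq G$ we define $\Prof(A) \subseteq [q_1] \times \dots \times [q_n]$ by recursion on $n$. If $n=0$, then $\Prof(A)$ consists of the empty vector when $A$ is non-empty, and is empty otherwise. If $n \geq 1$, consider the fibres
\[ A^{g} := \{x \in \Gamma_2 \times \dots \times \Gamma_n : (g,x) \in A\} \qquad (g \in \Gamma_1). \]
Then $(e_1,e') \in \Prof(A)$ if and only if $e' \in \Prof(A^g)$ for at least $e_1$ values of $g$.
\end{definition}

Thus $e \in \Prof(A)$ means that an element of $A$ can be built one coordinate at a time, with at least $e_i$ options at step $i$ whichever options were taken earlier.

\begin{lemma}[Counting profiles]\label{count}
We have $|\Prof(A)| = |A|$.
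\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n \geq 1$ and fixed $e'$, the number of $e_1 \in [q_1]$ with $(e_1,e') \in \Prof(A)$ equals the number of $g \in \Gamma_1$ with $e' \in \Prof(A^g)$. Summing over $e'$ and using induction gives
\[ |\Prof(A)| = \sum_g |\Prof(A^g)| = \sum_g |A^g| = |A|. \qedhere \]
\end{proof}

\begin{definition}[Full quadruples]
Let $\Gamma$ be a group of order $q$. A quadruple $(b_1,b_2,b_3,b_4) \in [q]^4$ is \emph{full} for $\Gamma$ if $B_1B_2B_3B_4 = \Gamma$ whenever $B_j \subseteq \Gamma$ and $|B_j| \geq b_j$ for $j=1,2,3,4$.
\end{definition}

\begin{lemma}[Following four profiles]\label{follow}
Let $e^{(j)} \in \Prof(A_j)$ for $j=1,2,3,4$, and let $E$ be the set of $i$ for which $(e^{(1)}_i,\dots,e^{(4)}_i)$ is not full for $\Gamma_i$. Then for every $y \in G$ some $x \in A_1A_2A_3A_4$ agrees with $y$ outside $E$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $B_j$ be the set of $g \in \Gamma_1$ such that $(e^{(j)}_2,\dots,e^{(j)}_n) \in \Prof(A_j^g)$. Then $|B_j| \geq e^{(j)}_1 \geq 1$. If $1 \notin E$, we can choose $g_j \in B_j$ with $g_1g_2g_3g_4 = y_1$. If $1 \in E$, choose any $g_j \in B_j$. Now apply the inductive hypothesis to the four fibres $A_j^{g_j}$.
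\end{proof}

It remains to find four profiles that are full in most coordinates. We have two sufficient conditions for a quadruple to be full for a group $\Gamma$ of order $q$.

\begin{enumerate}
\item[(F1)] Two of the $b_j$ have sum greater than $q$.
\item[(F2)] Three of the $b_j$ have product greater than $q^3/D(\Gamma)$.
\end{enumerate}

In each case we fix one element from each of the remaining sets $B_j$ and absorb it into a neighbouring set by translation. Then (F1) follows because $|B|+|B'| > q$ forces $B$ to meet $gB'^{-1}$ for every $g$, so that $BB'=\Gamma$. Condition (F2) follows from Gowers's theorem \cite{gowers} (see also \cite{nikolov-pyber}) that $BB'B'' = \Gamma$ whenever $|B||B'||B''| > q^3/D(\Gamma)$.

For a probability distribution $p$ on a finite set $\Omega$, write
\[ \KL(p) := \sum_{t \in \Omega} p(t) \log\big(|\Omega|\,p(t)\big) \geq 0 \]
for its entropy relative to the uniform distribution.

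\begin{lemma}[Coupling in one coordinate]\label{couple}
Let $\Gamma$ be a non-trivial group of order $q$, and put $D := D(\Gamma)$. Suppose that $p_1,\dots,p_4$ are probability distributions on $[q]$ with
\[ \KL(p_j) \leq \beta := \tfrac{1}{1000}\log(2D) \qquad (j=1,2,3,4). \]
Then there is a random quadruple $(b_1,\dots,b_4)$ such that $b_j$ has distribution $p_j$ and the quadruple is always full for $\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $(0,1]$, and let $\theta_j \in (0,1]$ be congruent to $\theta + j/4$ modulo $1$. Each $\theta_j$ is uniform on $(0,1]$, and exactly one of them lies in each of the intervals $(0,\frac14]$, $(\frac14,\frac12]$, $(\frac12,\frac34]$, $(\frac34,1]$. Let $b_j$ be the least $b$ with $p_j([b]) \geq \theta_j$. Then $b_j$ has distribution $p_j$.

Suppose first that $D \leq 2^{24}$, so that $\beta < \frac1{50}$. By Pinsker's inequality each $p_j$ is within $\frac1{10}$ of the uniform distribution in total variation. Hence
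\[ \frac{b_j}{q} \geq p_j([b_j]) - \frac1{10} \geq \theta_j - \frac1{10}. \]
The two largest $\theta_j$ have sum greater than $\frac54$, so the corresponding $b_j$ have sum greater than $q$. Thus (F1) holds.

Now suppose that $D > 2^{24}$. Three of the $\theta_j$ exceed $\frac14$. For each such $j$, the set $[b_j]$ has $p_j$-measure greater than $\frac14$ and uniform measure $b_j/q$. Applying the data processing inequality to the partition of $[q]$ into $[b_j]$ and its complement, we get
\[ \beta \geq \KL(p_j) \geq \tfrac14 \log(q/b_j) - \log 2, \]
that is, $q/b_j \leq 16e^{4\beta}$. The product of these three ratios is at most
\[ 2^{12} e^{12\beta} = 2^{12}(2D)^{0.012} < D, \]
and so (F2) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prescribe}]
Put $\beta_i := \frac1{1000}\log(2D(\Gamma_i))$. We generate random vectors $e^{(1)},\dots,e^{(4)}$ together, one coordinate at a time.

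Suppose that the first $i-1$ coordinates of all four have been chosen. Let $p_{j,i}$ be the distribution of the $i$th coordinate of a uniformly random element of $\Prof(A_j)$, conditioned on its first $i-1$ coordinates being $e^{(j)}_1,\dots,e^{(j)}_{i-1}$. If $\KL(p_{j,i}) \leq \beta_i$ for all four $j$, choose $(e^{(1)}_i,\dots,e^{(4)}_i)$ by the coupling of Lemma \ref{couple}. Otherwise choose the $e^{(j)}_i$ independently, with distributions $p_{j,i}$.

In both cases the distribution of $e^{(j)}_i$, given everything chosen earlier, is $p_{j,i}$. This depends only on the earlier coordinates of $e^{(j)}$, and it follows that $e^{(j)}$ is uniformly distributed on $\Prof(A_j)$. By Lemma \ref{count}, this set has density $\alpha_j$ in $[q_1] \times \dots \times [q_n]$. The chain rule for relative entropy therefore gives
\begin{equation}\label{chain}
\sum_{i=1}^n \E \KL(p_{j,i}) = \log(1/\alpha_j).
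\end{equation}

Let $E$ be the set of coordinates at which the chosen quadruple is not full. If $i \in E$, then $\KL(p_{j,i}) > \beta_i$ for some $j$. Hence, by \eqref{chain},
\[ \E \sum_{i \in E} \beta_i \leq \sum_{j=1}^4 \sum_{i=1}^n \E \KL(p_{j,i}) = \sum_{j=1}^4 \log(1/\alpha_j). \]
Fix an outcome for which $\sum_{i \in E}\beta_i$ does not exceed its mean. This gives four fixed profiles and a fixed set $E$ of the required weight, and Lemma \ref{follow} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{first-sec}

For $J \subseteq [n]$ we continue to write $N_J$ for the normal subgroup of $G$ consisting of the elements that are trivial on $J$. Every set of density $\alpha$ in $G$ has relative density at least $\alpha$ on some coset of $N_J$. This lets us apply Proposition \ref{prescribe} a second time, on a coset where the first exceptional coordinates are frozen.

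\begin{lemma}[Two disjoint exceptional sets]\label{two}
Let $A \subseteq G$ have density $\alpha>0$, and put $X := AA^{-1}AA^{-1}$. There are disjoint sets $E,E' \subseteq [n]$, each of weight at most $4000\log(1/\alpha)$, such that the following hold for every $y \in G$.
\begin{enumerate}
\item Some $u \in X$ is trivial on $E'$ and agrees with $y$ outside $E \cup E'$.
\item Some $v \in X$ is trivial on $E$ and agrees with $y$ outside $E \cup E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prescribe} to $A,A^{-1},A,A^{-1}$, and let $E$ be the resulting set. Elements of $X$ take all possible values on the coordinates outside $E$. This gives (1) for any $E'$ disjoint from $E$.

Next choose $z \in G$ such that $B := Az^{-1} \cap N_E$ has density at least $\alpha$ in $N_E$. Then $BB^{-1} \subseteq AA^{-1} \cap N_E$. Apply Proposition \ref{prescribe} to $B,B^{-1},B,B^{-1}$ in the group $N_E \cong \prod_{i \notin E}\Gamma_i$. We obtain a set $E' \subseteq [n] \setminus E$ of weight at most $4000\log(1/\alpha)$ such that elements of $BB^{-1}BB^{-1}$ take all possible values outside $E \cup E'$. These elements lie in $X \cap N_E$, which proves (2).
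\end{proof}

We can now prove the general form of the first main theorem.

\begin{proposition}[Commutators in product sets]\label{commutators}
Let $A \subseteq G$ have density $\alpha>0$. There is a set $J \subseteq [n]$ with
\begin{equation}\label{jweight}
w(J) \leq 8000\log(1/\alpha)
\end{equation}
such that $(AA^{-1})^8$ contains every $x \in N_J$ whose coordinates are all commutators.
\end{proposition}

\begin{proof}
Take $X,E,E'$ from Lemma \ref{two}, and put $J := E \cup E'$. Let $x \in N_J$, and suppose that $x_i = s_it_is_i^{-1}t_i^{-1}$ for each $i \notin J$. By the lemma there are $u,v \in X$ such that
\[ u_i = s_i \text{ and } v_i = t_i \text{ for } i \notin J, \qquad u_i = 1 \text{ for } i \in E', \qquad v_i = 1 \text{ for } i \in E. \]
The commutator $uvu^{-1}v^{-1}$ agrees with $x$ outside $J$. It is trivial on $E$ because $v$ is, and trivial on $E'$ because $u$ is. It therefore equals $x$. Since $X^{-1} = X$, we conclude that $x \in X^4 = (AA^{-1})^8$.
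\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Liebeck, O'Brien, Shalev and Tiep \cite{ore} proved that every element of a nonabelian finite simple group is a commutator. Proposition \ref{commutators} thus gives $N_J \subseteq (AA^{-1})^8$, and \eqref{jweight} gives $|J| \leq 8000\log_2(1/\alpha)$.

Under the additional hypothesis we have $|\Gamma_i| \leq (2D(\Gamma_i))^{C_R}$ for a constant $C_R$. This is obvious for groups of order at most $R$. For simple groups of Lie type and rank at most $R$, it follows from the lower bounds of Landazuri and Seitz \cite{landazuri-seitz} for the degrees of representations. Consequently
\[ [G:N_J] = \prod_{i \in J}|\Gamma_i| \leq e^{C_R w(J)} \leq \alpha^{-8000C_R}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelianisation}]
We may assume that $\Gamma$ is non-trivial. Write $\Gamma' := [\Gamma,\Gamma]$. If $\Gamma$ has the property then so does $\Gamma/\Gamma'$: pull a set back to $\Gamma^n$, and push the resulting subgroup forward.

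Conversely, suppose that $\Gamma/\Gamma'$ has the property with constants $k$ and $C$. Choose $\ell \geq 1$ such that every element of $\Gamma'$ is a product of $\ell$ commutators. Let $A \subseteq \Gamma^n$ have density $\alpha$, take $J$ from Proposition \ref{commutators}, and put $N := N_J$. The commutator subgroup $N'$ of $N$ is the product of the copies of $\Gamma'$ outside $J$, so
\[ N' \subseteq (AA^{-1})^{8\ell}. \]
The set $B := AA^{-1} \cap N$ has density at least $\alpha$ in $N$, since $A$ has at least this density on some coset of $N$. Its image $\overline B$ has density at least $\alpha$ in $N/N'$, which is a power of $\Gamma/\Gamma'$. Hence $(\overline B\,\overline B{}^{-1})^k$ contains a subgroup of index at most $\alpha^{-C}$. The preimage $H \leq N$ of this subgroup satisfies
\[ H \subseteq (BB^{-1})^k N' \subseteq (AA^{-1})^{2k+8\ell}, \]
and its index in $\Gamma^n$ is at most $|\Gamma|^{|J|}\alpha^{-C} = \alpha^{-O_\Gamma(1)}$.
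\end{proof}

This deduction does not use \cite{ore}. In particular, the case of the powers of a fixed perfect group is independent of the classification of finite simple groups.

\begin{proof}[Proof of Corollary \ref{congruence}]
We have $\SL_m(\Z/q\Z) = \prod_{p \mid q}\SL_m(\F_p)$. For $p \geq 5$ the group $\SL_m(\F_p)$ is quasisimple, and every element of a finite quasisimple group is a product of two commutators \cite{quasisimple}.

Let $J$ be the set of primes given by Proposition \ref{commutators}, and let $q'$ be the product of the primes $p \mid q$ with $p \in J$ or $p \leq 3$. Every element of the kernel of reduction modulo $q'$ is a product of two elements of $N_J$ whose coordinates are commutators. It therefore lies in $(AA^{-1})^{16}$.

The group $\SL_m(\F_p)$ is generated by copies of $\SL_2(\F_p)$, whose non-trivial representations have dimension at least $(p-1)/2$ by a theorem of Frobenius. Thus $2D(\SL_m(\F_p)) \geq \max(2,p-1) \geq p^{1/2}$, and \eqref{jweight} yields $q' \leq 6\alpha^{-16000}$.
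\end{proof}

\begin{proof}[Proof of Corollary \ref{ring}]
Apply Lemma \ref{two} to the additive group $\F_2^n$, where $X = 4A$, and put $J := E \cup E'$. Then $|J| \leq 8000\log_2(1/\alpha)$. Choose $u \in 4A$ that equals $0$ on $E'$ and $1$ outside $J$. Given any $x$ vanishing on $J$, choose $v \in 4A$ that equals $0$ on $E$ and agrees with $x$ outside $J$. Then $u \cdot v = x$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{second-sec}

We return to $\F_2^n$. The construction rests on two operations that preserve spreadness, exactly or nearly.

\begin{lemma}[Products and large subsets]\label{ops}
Let $A \subseteq V$ and $B \subseteq W$ be $\delta$-spread subsets of finite vector spaces over $\F_2$.
\begin{enumerate}
\item The set $A \times B$ is $\delta$-spread in $V \times W$.
\item If $A' \subseteq A$ and $|A'| \geq |A|/(1+\eta)$ with $\eta \geq 0$, then $A'$ is $\delta'$-spread, where $1+\delta' = (1+\delta)(1+\eta)$.
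\end{enumerate}
\end{lemma}

\begin{proof}
Let $U \subseteq V \times W$ be an affine subspace, and let $t_1$ be the codimension of its projection $U_1$ in $V$. The fibres of $U$ above the points of $U_1$ are affine subspaces of $W$, all of the same codimension $t_2$, and $t_1+t_2 = \codim U$. At most $(\frac{1+\delta}{2})^{t_1}|A|$ elements of $A$ lie in $U_1$. Above each of them, at most $(\frac{1+\delta}{2})^{t_2}|B|$ elements of $B$ lie in the fibre. This proves (1).

For (2), the required inequality is trivial in codimension $0$. If $U$ has codimension $t \geq 1$, then
\[ \frac{|A' \cap U|}{|A'|} \leq (1+\eta)\frac{|A \cap U|}{|A|} \leq (1+\eta)^t\Big(\frac{1+\delta}{2}\Big)^t. \qedhere \]
\end{proof}

The next lemma adds one summand at an arbitrarily small cost in spreadness.

\begin{lemma}[Missing one point]\label{miss}
For every $k \geq 1$ and $\delta>0$ there are a finite vector space $V$ over $\F_2$ and a $\delta$-spread set $A \subseteq V$ with $kA \neq V$.
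\end{lemma}

\begin{proof}
We use induction on $k$. The whole space is $0$-spread. So for $k=1$ we may take $A = V \setminus \{0\}$ with $V$ large, by Lemma \ref{ops}(2).

Suppose that the statement holds for $k$. Choose a $\frac\delta2$-spread set $A_0 \subseteq V_0$, a point $x_0 \in V_0 \setminus kA_0$, and any $a_0 \in A_0$. For a large integer $m$, let $V := V_0 \times \dots \times V_0$ with $m$ factors, and put
\[ A := \{(a_1,\dots,a_m) \in A_0 \times \dots \times A_0 : a_i = a_0 \text{ for at least one } i\}. \]
The relative density of $A$ in $A_0 \times \dots \times A_0$ is $1-(1-1/|A_0|)^m$, which tends to $1$ as $m \to \infty$. By Lemma \ref{ops}, the set $A$ is $\delta$-spread once $m$ is large enough.

We claim that $x := (x_0+a_0,\dots,x_0+a_0)$ does not lie in $(k+1)A$. Suppose that $x$ were a sum of $k+1$ elements of $A$. The last of them has some block equal to $a_0$. In that block the other $k$ summands, whose entries lie in $A_0$, would add up to $x_0$. This contradicts the choice of $x_0$.
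\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $A_0 \subseteq V_0$ from Lemma \ref{miss}, and let $A$ be the Cartesian product of $m$ copies of $A_0$. By Lemma \ref{ops}(1), $A$ is $\delta$-spread. The set $kA$ is the Cartesian product of $m$ copies of $kA_0$, so it has density at most $(1-1/|V_0|)^m$. This is at most $\delta$ when $m$ is large.
\end{proof}

\begin{remark}
The density $\alpha$ of these examples is extremely small in terms of $k$ and $\delta$, since each step of the induction exponentiates the dimension. Theorem \ref{main2} therefore excludes only arguments in which $\delta$ is independent of $\alpha$. It does not contradict Conjecture \ref{pb}.
\end{remark}

\end{document}
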